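\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}[Theorem]{Problem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Df}{Def}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\mm}{\mathfrak m}

\title[Sign-coherent blocks and mutation classes]{Sign-coherent blocks and the mutation classes\\ in a cluster category}
\author{Claude}
\date{Autonomous unpublished manuscript}

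\begin{document}

\begin{abstract}
We show that a cluster category does not determine the mutation class of its quiver, even up to finitely many choices. For every $N\geq5$ we construct infinitely many quivers on $N$ vertices, no two mutation equivalent, which carry non-degenerate Jacobi-finite potentials with derived equivalent Ginzburg algebras (Theorem \ref{thmmain}). This answers a question of Amiot in the negative. The quivers are obtained by mutating at a block which is attached by a sign-coherent matrix (Theorem \ref{thmblock}). We also find a quiver on four vertices whose cluster-tilting graph has infinitely many connected components (Corollary \ref{corcomp}).
\end{abstract}

\maketitle

\section{introduction}

{\em Quivers with potential} \cite{DWZ} and their {\em cluster categories} \cite{A1} categorify skew-symmetric cluster algebras. By a theorem of Keller and Yang \cite{KY}, a mutation of a quiver with potential gives a derived equivalence of Ginzburg dg algebras, and hence an equivalence of cluster categories. So the mutation class determines the cluster category.

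Amiot \cite{A2} asked whether the converse holds in the Jacobi-finite case. Rescaling a potential does not change the category, and a degenerate potential cannot be mutated freely. The essential form of the question is therefore the following. If two non-degenerate Jacobi-finite quivers with potential have equivalent cluster categories, must the two quivers be mutation equivalent?

The answer is positive when the cluster-tilting graph is connected, for example for acyclic quivers \cite{BMRRT}. Plamondon \cite{P} showed that this graph is disconnected for the Markov quiver, and Zhou \cite{Z} studied the two resulting cluster structures. Yurikusa \cite{Y} proved that the graph has exactly two components for a once-punctured closed surface, and one for the other marked surfaces. These examples do not decide the question, because the two components are exchanged by the shift and so carry the same quivers.

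Our approach comes from Cao and Li \cite{CL1}. They observed that if a block of an exchange matrix is attached to the rest by a nonnegative matrix, then mutations inside the block act linearly on the attaching matrix and leave the complementary block unchanged (Lemma 3.1 and Proposition 3.6 of \cite{CL1}). A green-to-red sequence of the block can then be used as if it were a mutation at one vertex (Theorem 4.5 of \cite{CL1}).

We apply this idea to a block which has {\em no} green-to-red sequence, namely the Markov quiver. A silting mutation takes the place of the missing sequence. If each row of the attaching matrix is sign-coherent, it still acts like a mutation at one vertex, and it preserves the derived category (Theorem \ref{thmblock}). But it is not a composition of mutations (Proposition \ref{prounreach}).

Alternating this operation with an ordinary mutation gives explicit quivers $Q_0,Q_1,Q_2,\dots$ on any given number $N\geq 5$ of vertices. They carry non-degenerate Jacobi-finite potentials with derived equivalent Ginzburg algebras, and no two of them are mutation equivalent (Theorem \ref{thmmain}). To our knowledge, not even two such quivers were known. The same construction on four vertices gives a cluster-tilting graph, and a support $\tau$-tilting graph, with infinitely many components (Corollary \ref{corcomp}).

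Two further tools are needed to separate the mutation classes. The first is a weakening of the rigid potentials of \cite{DWZ}, which turns dimensions of endomorphism algebras into invariants of the quiver (Lemma \ref{lemdim}). The second is a convexity property of exchange pairs with large multiplicities (Proposition \ref{proconvex}). It plays the role that Warkentin's forks \cite{W} play for quivers.

The paper is arranged as follows. Section 2 collects the results that we quote. Section 3 constructs the mutation at a sign-coherent Markov block. In Section 4 we prove the convexity property and use it to distinguish the quivers $Q_n$.

\section{Preliminaries}

The ground field is $\mathbb C$, paths are written from left to right, and $[a]_+=\max(a,0)$. For a quiver $Q$, let $b_{ij}$ be the number of arrows $i\to j$ minus the number of arrows $j\to i$. A quiver without loops and $2$-cycles is called {\bf $2$-acyclic}, and it is identified with the matrix $B=(b_{ij})$. Its mutation $\mu_k$ negates row $k$ and column $k$, and replaces every other entry by
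\begin{equation}\label{eqmut}
b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+ .
\end{equation}
Two quivers are {\bf mutation equivalent} if one is isomorphic to an iterated mutation of the other.

\begin{Remark}\label{rmkdiv}
By (\ref{eqmut}) and $\mu_k^2=\mathrm{id}$, the $i$-th row of $B$ is divisible by $4$ if and only if the $i$-th row of $\mu_k(B)$ is.
\end{Remark}

Let $\mm$ be the arrow ideal of the complete path algebra of $Q$. In this paper, a {\bf QP} is a quiver with potential $(Q,W)$ such that $W\in\mm^3$ and the Jacobian algebra $J=J(Q,W)$ is finite-dimensional. Loops and $2$-cycles are allowed. Mutations of QPs are again QPs \cite{DWZ}. A QP is {\bf non-degenerate} if it is $2$-acyclic and stays so under every sequence of mutations. Its {\bf deformation space} is
$$\Df(Q,W)=\rad J/[J,J].$$
For a set $M$ of vertices, the Jacobian algebra of the restriction $(Q|_M,W|_M)$ is the quotient of $J$ by the idempotents outside $M$.

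Let $\Gamma=\Gamma(Q,W)=\bigoplus_i\Gamma_i$ be the complete Ginzburg dg algebra, and let $S_i$ be the simple dg modules. The {\bf cluster category} is $\CC(Q,W)=\per\Gamma/\DD_{fd}\Gamma$. Our convention is that an arrow $i\to j$ gives a morphism $\Gamma_i\to\Gamma_j$.

\begin{Theorem}[\cite{A1,KY}]\label{thmKY}
Let $(Q,W)$ be a QP.

(i) $\CC(Q,W)$ is a Hom-finite Krull--Schmidt $2$-Calabi--Yau triangulated category. The image $T=\bigoplus_iT_i$ of $\Gamma$ is a basic cluster-tilting object, called the canonical one, and $\End(T)=\End(\Gamma)=J(Q,W)$.

(ii) The classes $[\Gamma_i]$ and $[S_i]$ are dual bases of $K_0(\per\Gamma)$ and $K_0(\DD_{fd}\Gamma)$ for the Euler pairing. After a universal choice of sign, the Euler form of $\DD_{fd}\Gamma$ is $\chi(S_i,S_j)=b_{ij}$.

(iii) Suppose that $Q$ is $2$-acyclic. For each vertex $k$ there is a derived equivalence between $\Gamma(\mu_k(Q,W))$ and $\Gamma$. The induced equivalence of cluster categories sends the canonical object to $\mu_kT=T_k^*\oplus\bigoplus_{i\neq k}T_i$. We have $\dim\Hom(T_k,T_k^*[1])=1$, and the exchange triangles are
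$$T_k^*\to\bigoplus_iT_i^{[b_{ik}]_+}\to T_k\to T_k^*[1],\qquad T_k\to\bigoplus_iT_i^{[b_{ki}]_+}\to T_k^*\to T_k[1].$$
\end{Theorem}

\begin{Theorem}[\cite{VdB}]\label{thmVdB}
Let $(Q,W)$ be a QP, and let $P=\bigoplus_iP_i$ be a basic silting object of $\per\Gamma$. Then the dg algebra $\REnd(P)$ is quasi-isomorphic to $\Gamma'=\Gamma(Q',W')$ for some QP $(Q',W')$. The resulting derived equivalence sends $\Gamma'_i$ to $P_i$, and it induces an equivalence of cluster categories.
\end{Theorem}

This is Van den Bergh's structure theorem for complete Calabi--Yau algebras (Corollary 9.3 and Theorem 10.2.2 of \cite{VdB}; see Section 8 of \cite{KS} for the Koszul dual form). It applies because $\REnd(P)$ is a connective pseudo-compact dg algebra with basic finite-dimensional $H^0$, and is smooth and $3$-Calabi--Yau by Morita invariance. The theorem does not say that $Q'$ is $2$-acyclic.

The {\bf cluster-tilting graph} of $\CC(Q,W)$ has the isomorphism classes of basic cluster-tilting objects as vertices and the mutations as edges.

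\begin{Theorem}[\cite{CKLP,CL2}]\label{thmface}
Let $(Q,W)$ be non-degenerate, and let $T'$ lie in the component of the canonical object $T$. Then $T$ and $T'$ are joined by mutations which never replace a common summand of $T$ and $T'$.
\end{Theorem}

Indeed, \cite{CKLP} identifies this component with the exchange graph of the cluster algebra, and its indecomposable objects with the cluster variables. By \cite{CL2}, the seeds containing a given set of cluster variables form a connected subgraph.

\begin{Example}\label{exmarkov}
The {\bf Markov quiver} has vertices $1,2,3$ and arrows $\alpha_i\colon1\to2$, $\beta_i\colon2\to3$, $\gamma_i\colon3\to1$ for $i=1,2$. Put
$$t_i=\alpha_i\beta_i\gamma_i,\qquad h=\alpha_1\beta_2\gamma_1\alpha_2\beta_1\gamma_2,\qquad W_\Lambda=t_1+t_2-h .$$
This is Labardini-Fragoso's potential \cite{LF}. Let $\Lambda$ be its Jacobian algebra. Call a path {\bf constant} if all its arrows have the same subscript, and {\bf alternating} if consecutive arrows have different subscripts. The following facts can be found in \cite{L}.

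(a) A path which is neither constant nor alternating is zero in $\Lambda$, and so is every path of length greater than $6$.

(b) $t_1=t_2=h$ in $\Lambda$.

(c) $\dim e_i\Lambda e_j=4$ for all $i,j$.
\end{Example}

\section{Mutation at a sign-coherent Markov block}

In this section, we introduce a class of non-degenerate potentials which is closed under mutation (Lemma \ref{lemnondeg}). We then define the mutation at a Markov block and show that it preserves both this class and the derived category (Theorem \ref{thmblock}).

\begin{Definition}
A QP $(Q,W)$ is called {\bf almost rigid} if $\Df(Q,W)$ is spanned by the class of $W$.
\end{Definition}

The next proof follows the argument of \cite{DWZ} for rigid QPs, which are those with $\Df(Q,W)=0$.

\begin{Lemma}\label{lemnondeg}
An almost rigid QP is $2$-acyclic, and its mutations are almost rigid. In particular, it is non-degenerate.
\end{Lemma}

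\begin{proof}
Since $W\in\mm^3$, the quotient of $\Df(Q,W)$ by the image of $\mm^3$ is zero. The Jacobian ideal lies in $\mm^2$, so a loop would be nonzero in this quotient. Hence there are no loops. The quadratic parts of the cyclic derivatives of $W$ then consist of non-closed paths, so a $2$-cycle would also be nonzero in the quotient. Hence $Q$ is $2$-acyclic.

Let $(\widetilde Q,\widetilde W)$ be the premutation at $k$. Here $\widetilde W=[W]+\Delta$, and $\Delta=\sum[ab]b^*a^*$ is the sum over the paths $ab$ through $k$. By Propositions 6.1 and 6.9 of \cite{DWZ} and their proofs, the substitution $w\mapsto[w]$ induces an isomorphism of deformation spaces. The potential $\Delta$ is cyclically equivalent to $\sum_aa^*\partial_{a^*}\widetilde W$, so its class is zero. Thus the class of $\widetilde W$ spans the deformation space.

Finally, $\widetilde W$ is right-equivalent to the sum of a trivial potential and the potential of $\mu_k(Q,W)$. The trivial part lies in the Jacobian ideal, and removing it does not change the Jacobian algebra. So $\mu_k(Q,W)$ is almost rigid.
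\end{proof}

\begin{Lemma}\label{lemdim}
If $(Q,W)$ and $(Q,W')$ are almost rigid, then $\dim e_iJ(Q,W)e_i=\dim e_iJ(Q,W')e_i$ for every vertex $i$.
\end{Lemma}

\begin{proof}
We use the usual open orbit argument. Fix $\ell\geq3$, and let $\mathcal P$ be the finite-dimensional space of potentials modulo cyclic equivalence and modulo cycles of length greater than $\ell$. Let $G$ be the algebraic group of automorphisms of $\mathbb CQ/\mm^{\ell+1}$ which fix the vertices. Then $G\times\mathbb C^*$ acts on $\mathcal P$, the second factor by scaling.

The tangent space at $W$ to its orbit contains $W$. It also contains $p\,\partial_aW$ for every arrow $a$ and every path $p$ parallel to $a$; note that $p$ has positive length, as $Q$ has no loops. The elements $p\,\partial_aW$ span the image of the Jacobian ideal in $\mathcal P$. By almost rigidity, the tangent space is all of $\mathcal P$, so the orbit is open and dense. The same holds for $W'$, and hence the two orbits coincide.

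It follows that $J(Q,W)/\rad^\ell$ and $J(Q,W')/\rad^\ell$ are isomorphic by a map which fixes the idempotents $e_i$. Now take $\ell$ large.
\end{proof}

\begin{Lemma}\label{lemmarkov}
Let $(Q,W)$ be a QP with $J(Q,W)\cong\Lambda$. Then $Q$ is the Markov quiver, $\dim\Df(Q,W)=1$, and $(Q,W)$ is almost rigid.
\end{Lemma}

\begin{proof}
The Jacobian ideals lie in $\mm^2$. So $Q$ is the Markov quiver, and we can lift an isomorphism of the Jacobian algebras to the complete path algebras. Thus we may assume that $W$ and $W_\Lambda$ have the same Jacobian ideal $I$.

By Example \ref{exmarkov} (a), every cycle other than a rotation of $t_1$, $t_2$ or $h$ has a rotation which is zero in $\Lambda$. By (b), the cycles $t_1,t_2,h$ have a common class $\omega$, which therefore spans the deformation space.

Let $\tau$ be the linear form which adds up the coefficients of all rotations of $t_1$, $t_2$ and $h$. Let $p$ be a path parallel to an arrow $a$. If $p=a$, then $\tau(p\,\partial_aW_\Lambda)=1-1=0$. If $p\neq a$, then neither term of $p\,\partial_aW_\Lambda$ is such a rotation. So $\tau$ vanishes on $I$ and on commutators, and $\omega\neq0$.

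Let $\lambda_1,\lambda_2,\nu$ be the coefficients of $t_1,t_2,h$ in $W$, up to rotation. The element $\alpha_i\partial_{\alpha_i}W$ lies in $I$ and has class $(\lambda_i+\nu)\omega$. So $\lambda_1=\lambda_2=-\nu$, and the class of $W$ is $\lambda_1\omega$.

It remains to see that $\lambda_1\neq0$. The space $(I+\mm^3)/\mm^3$ has the six constant paths of length $2$ as a basis. It is also spanned by the cyclic derivatives of the cubic part of $W$. A $3$-cycle other than $t_1,t_2$ would contribute an alternating path to one of these derivatives. So the cubic part is $\lambda_1t_1+\lambda_2t_2$, and both coefficients are nonzero.
\end{proof}

\begin{Definition}\label{defblock}
Let $(Q,W)$ be a $2$-acyclic QP. A set $M=\{1,2,3\}$ of vertices is a {\bf Markov block} if $J(Q|_M,W|_M)\cong\Lambda$. Write
$$B=\begin{pmatrix}B_1&B_3\\B_2&B_4\end{pmatrix},$$
where $B_1$ is indexed by $M$. The block is {\bf sign-coherent} if each row of $B_2$ is nonnegative or nonpositive. In this case, put $s_d=b_{d1}+b_{d2}+b_{d3}$ for $d\notin M$, and let $\mu_M(Q)$ be the $2$-acyclic quiver with matrix
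$$\begin{pmatrix}B_1&-B_3\\-B_2&B_4^*\end{pmatrix},\qquad b^*_{dd'}=b_{dd'}+4[s_d]_+[-s_{d'}]_+-4[-s_d]_+[s_{d'}]_+ .$$
\end{Definition}

\begin{Theorem}\label{thmblock}
Let $M$ be a sign-coherent Markov block of an almost rigid QP $(Q,W)$. Then there is a potential $W^*$ on $\mu_M(Q)$ such that

(i) $(\mu_M(Q),W^*)$ is an almost rigid QP, and $M$ is a Markov block of it;

(ii) $\Gamma(\mu_M(Q),W^*)$ and $\Gamma(Q,W)$ are derived equivalent, and their cluster categories are triangle equivalent.
\end{Theorem}

\begin{proof}
Let $\Gamma=\Gamma(Q,W)$ and $D=\bigoplus_{d\notin M}\Gamma_d$. For $i\in M$, complete a minimal left $\add D$-approximation to a triangle
\begin{equation}\label{eqsilt}
\Gamma_i\to E_i\to P_i\to\Gamma_i[1].
\end{equation}
Put $P_d=\Gamma_d$ for $d\notin M$. The sum $P$ of all these objects $P_j$ is a basic silting object \cite{AI}. Let $(Q^*,W^*)$ be the QP given by Theorem \ref{thmVdB}. We must show that it satisfies (i) and that $Q^*=\mu_M(Q)$.

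{\em Step 1: $(Q^*,W^*)$ is almost rigid.} In the cluster category, (\ref{eqsilt}) says that $P_i$ is the shift of $\Gamma_i$ in the Iyama--Yoshino reduction at $D$. This shift is an autoequivalence of the reduction \cite{IY}. Hence $\End(P)$ and $\End(\Gamma)$ become isomorphic after dividing by the morphisms which factor through $\add D$. In other words, $J(Q^*|_M,W^*|_M)\cong\Lambda$.

Since $\Gamma$ is concentrated in nonpositive degrees, its zeroth Hochschild homology is $J/[J,J]$, where $J=J(Q,W)$. Hochschild homology is invariant under dg Morita equivalence \cite{K}, and $Q$ and $Q^*$ have the same number of vertices. So
$$\dim\Df(Q^*,W^*)=\dim\Df(Q,W)\leq1 .$$
Restriction gives a map $\Df(Q^*,W^*)\to\Df(Q^*|_M,W^*|_M)$ which sends the class of $W^*$ to that of $W^*|_M$. The latter is nonzero by Lemma \ref{lemmarkov}. Hence $(Q^*,W^*)$ is almost rigid, and $Q^*$ is $2$-acyclic by Lemma \ref{lemnondeg}.

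{\em Step 2: the multiplicity of $\Gamma_d$ in $E_i$ is $m_d:=4[-s_d]_+$.} This multiplicity is the dimension of $e_iJe_d$ modulo the paths which have an intermediate vertex outside $M$. If there is no arrow from $M$ to $d$, it is zero, and so is $m_d$.

Otherwise, by sign-coherence, there are exactly $-s_d$ arrows from $M$ to $d$ and none from $d$ to $M$. The surviving paths consist of a path in $Q|_M$ followed by one of these arrows. A relation $p(\partial_aW)q$ can involve such a path only if $a$ ends in $M$ and starts in $M\cup\{d\}$. Then $a$ is an arrow of $Q|_M$, and the relation becomes $p(\partial_aW|_M)q$. So our space is $\bigoplus_{j\in M}(e_i\Lambda e_j)^{b_{jd}}$, which has dimension $m_d$ by Example \ref{exmarkov} (c).

{\em Step 3: $Q^*=\mu_M(Q)$.} By Step 2, $[P_i]=-[\Gamma_i]+\sum_dm_d[\Gamma_d]$ for $i\in M$. Put $\delta=[S_1]+[S_2]+[S_3]$. The basis dual to the classes $[P_j]$ is
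$$[S_i^*]=-[S_i]\quad(i\in M),\qquad[S_d^*]=[S_d]+m_d\delta\quad(d\notin M).$$
We have $\chi(\delta,S_i)=0$ for $i\in M$, and $\chi(S_d,\delta)=s_d$. So for $i,j\in M$ and $d,d'\notin M$,
$$\chi(S_i^*,S_j^*)=b_{ij},\qquad\chi(S_d^*,S_i^*)=-b_{di},\qquad\chi(S_d^*,S_{d'}^*)=b_{dd'}+m_{d'}s_d-m_ds_{d'}=b^*_{dd'}.$$
By Theorem \ref{thmKY} (ii), the quivers $Q^*$ and $\mu_M(Q)$ have the same matrix. Both are $2$-acyclic, so they are equal.
\end{proof}

\begin{Remark}
If $B_2$ is nonnegative, then $B_4^*=B_4$, as in Proposition 3.6 of \cite{CL1}. Step 2 is the analogue of Lemma 3.1 of \cite{CL1}: the multiplicities depend linearly on the attaching arrows, through a matrix determined by the block alone. Rows of both signs are needed in order to change $B_4$.
\end{Remark}

Let $T$ be the canonical object of $\CC(Q,W)$. We write $\mu_MT$ for the image of $P$ in $\CC(Q,W)$. It is a cluster-tilting object with quiver $\mu_M(Q)$. The next statement extends Plamondon's observation for the Markov quiver \cite{P}.

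\begin{Proposition}\label{prounreach}
The objects $T$ and $\mu_MT$ lie in different components of the cluster-tilting graph.
\end{Proposition}

\begin{proof}
Otherwise, by Theorem \ref{thmface}, $\mu_MT$ is obtained from $T$ by mutations at vertices of $M$. Recall that the index of an object $X$ is $\ind X=[T^0]-[T^1]$, where $T^1\to T^0\to X\to T^1[1]$ is a triangle with $T^0,T^1\in\add T$. Let $\sigma(X)$ be the sum of the coefficients of $[T_1],[T_2],[T_3]$ in $\ind X$. Thus $\sigma(T_i)=1$ for $i\in M$, and $\sigma(T_d)=0$ for $d\notin M$.

When a mutation replaces $X$ by $X^*$, the sum $\ind X+\ind X^*$ is the index of the middle term of one of the two exchange triangles \cite{DK}. Under mutations in $M$, the full subquiver on $M$ remains a Markov quiver. So each middle term consists of two copies of a summand at a vertex of $M$, together with copies of the $T_d$ for $d\notin M$. By induction, $\sigma$ takes the value $1$ on every summand which appears at a vertex of $M$. But (\ref{eqsilt}) shows that $\sigma$ takes the value $-1$ on the three new summands of $\mu_MT$.
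\end{proof}

\section{the mutation classes in a cluster category}

In this section, we combine Theorem \ref{thmblock} with ordinary mutations to produce infinitely many mutation classes in one cluster category.

\subsection{Heavy exchange pairs}
In this subsection, $\CC$ is the cluster category of any QP. Put
$$e(X,Y)=\dim\Hom(X,Y[1])=e(Y,X).$$

Let $U\oplus\overline T$ and $U^*\oplus\overline T$ be basic cluster-tilting objects related by a mutation. By \cite{IY}, there are non-split triangles
$$U^*\to A\xrightarrow{\ \psi\ }U\to U^*[1],\qquad U\xrightarrow{\ \eta\ }C\to U^*\to U[1],$$
where $\psi$ is a minimal right and $\eta$ a minimal left $\add\overline T$-approximation.

\begin{Definition}
The unordered pair $\{U,U^*\}$ is called {\bf heavy} if $e(U,U^*)=1$ and every indecomposable summand of $A$ (respectively, $C$) occurs in it at least four times. A {\bf walk} is a sequence $X_0,\dots,X_\ell$ of objects in which all pairs $\{X_{i-1},X_i\}$ are heavy. It is {\bf reduced} if $X_{i-1}\not\cong X_{i+1}$ for $0<i<\ell$.
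\end{Definition}

Since $e(U,U^*)=1$, the middle terms $A$ and $C$ depend only on the heavy pair, and not on $\overline T$. The shift of a heavy pair is heavy.

\begin{Lemma}\label{lemsummand}
Let $T=U\oplus\overline T$ and $A$ be as above. Let $Y\not\cong U$ be indecomposable with $e(Y,U)=0$. Suppose that some morphism $f\colon U\to Y$ does not factor through $\add\overline T$. Then there is a triangle
$$X\to Z\to Y\to X[1]$$
in which $X$ is an indecomposable summand of $A$, and $U$ is a summand of $Z$.
\end{Lemma}

\begin{proof}
Take a triangle $T^1\xrightarrow{g}T^0\xrightarrow{p}Y\to T^1[1]$ in which $p$ is a minimal right $\add T$-approximation. Then $T^1\in\add T$, and $g$ is a radical morphism. Since $f$ factors through $p$, the object $U$ is a summand of $T^0$. Choose $\iota\colon U\to T^0$ and $\rho\colon T^0\to U$ with $\rho\iota=1_U$.

Since $e(Y,U)=0$, every morphism $T^1\to U$ factors through $g$, and so is radical. Hence $T^1\in\add\overline T$, and $\rho g$ factors through $\psi$. Write $A=\bigoplus_iA_i$ with each $A_i$ indecomposable. Then
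$$\rho g=\sum_i\psi_i\varphi_i,\qquad\varphi_i\colon T^1\to A_i,\quad\psi_i\colon A_i\to U .$$
Each $\psi_i\varphi_i$ factors through $g$, say $\psi_i\varphi_i=\theta_ig$ with $\theta_i\colon T^0\to U$. Thus $(\rho-\sum_i\theta_i)g=0$, and $\rho-\sum_i\theta_i=\lambda p$ for some $\lambda\colon Y\to U$. Composing with $\iota$ gives
$$1_U=\lambda p\iota+\sum_i\theta_i\iota .$$
The morphism $\lambda p\iota$ factors through $Y$, so it is not invertible. As $\End(U)$ is local, $\theta_i\iota$ is invertible for some $i$. Put $X=A_i$, and let $Z$ be the cone of
$$\begin{pmatrix}g\\ \varphi_i\end{pmatrix}\colon T^1\to T^0\oplus X .$$
The octahedral axiom gives a triangle $X\to Z\to Y\to X[1]$. The morphism $(\theta_i,-\psi_i)\colon T^0\oplus X\to U$ vanishes on $T^1$, so it factors through $Z$. The resulting composite $U\to T^0\oplus X\to Z\to U$ is $\theta_i\iota$. Hence $U$ is a summand of $Z$.
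\end{proof}

\begin{Proposition}\label{proconvex}
Let $U_-,U,U_+$ be a reduced walk. Then for every object $L$,
$$2e(L,U)\leq e(L,U_-)+e(L,U_+).$$
\end{Proposition}

\begin{proof}
Denote the data of the two heavy pairs by $\overline T_\pm$, $A_\pm$ and $\eta_\pm\colon U\to C_\pm$. Suppose that each of $\eta_+$ and $\eta_-$ factors through the other. By left minimality they are then isomorphic, and so are their cones $U_+$ and $U_-$. This is excluded. By symmetry, we may assume that $\eta_+$ does not factor through $\eta_-$.

Then some component $f\colon U\to Y$ of $\eta_+$, with $Y$ an indecomposable summand of $C_+$, does not factor through $\add\overline T_-$. As $Y$ is a summand of $\overline T_+$, we have $Y\not\cong U$ and $e(Y,U)=0$. Lemma \ref{lemsummand} gives an indecomposable summand $X$ of $A_-$ and an object $Z$ with
$$e(L,U)\leq e(L,Z)\leq e(L,X)+e(L,Y).$$
Since the two pairs are heavy, the exchange triangles give
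\begin{align*}
4e(L,X)&\leq e(L,A_-)\leq e(L,U)+e(L,U_-),\\
4e(L,Y)&\leq e(L,C_+)\leq e(L,U)+e(L,U_+).
\end{align*}
Hence $4e(L,U)\leq2e(L,U)+e(L,U_-)+e(L,U_+)$.
\end{proof}

\begin{Corollary}\label{corgrowth}
Let $X_0,\dots,X_\ell$ be a reduced walk. If $0\leq i\leq j\leq\ell$ and $(i,j)\neq(0,\ell)$, then $e(X_i,X_j)<e(X_0,X_\ell)$. In particular, $X_0\not\cong X_\ell$ if $\ell>0$.
\end{Corollary}

\begin{proof}
Fix $i$. The sequence $e(X_i,X_j)$, $j=i,\dots,\ell$, begins with $0,1$ and is convex by Proposition \ref{proconvex}. So it is strictly increasing. Apply this also to the reversed walk, and use the symmetry of $e$. The last assertion holds because $e(X_0,X_0)=0$.
\end{proof}

\subsection{Infinitely many mutation classes}
In this subsection, we define the quivers $Q_n$ and prove the main theorem.

Fix $r\geq0$. Let $Q(p,q)$ be obtained from the Markov quiver on $M=\{1,2,3\}$ by adding vertices $u,v_1,\dots,v_r$ and, for all $i\in M$ and $1\leq j\leq r$,
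$$4\text{ arrows }u\to i,\qquad p\text{ arrows }i\to v_j,\qquad q\text{ arrows }v_j\to u .$$
Put $Q_n=Q(p_n,q_n)$, where
\begin{equation}\label{eqrec}
(p_0,q_0)=(0,4),\qquad p_{n+1}=4q_n-p_n,\qquad q_{n+1}=144p_{n+1}-q_n .
\end{equation}
By induction, $0\leq p_n<q_n<p_{n+1}$, and all these numbers are divisible by $4$. So $u$ is adjacent to every other vertex of $Q_n$, and the rows divisible by $4$ are exactly those of $u,v_1,\dots,v_r$.

\begin{Lemma}\label{lemfamily}
There are almost rigid QPs $(Q_n,W_n)$, $n\geq0$, each having $M$ as a Markov block, such that $W_0=W_\Lambda$ and $(Q_{n+1},W_{n+1})$ is obtained from $\mu_u(Q_n,W_n)$ by Theorem \ref{thmblock}.
\end{Lemma}

\begin{proof}
In $Q_0$ every cycle lies in $M$, and no arrow leaves $M$. So $J(Q_0,W_\Lambda)$ is finite-dimensional and has the same deformation space as $\Lambda$. By Lemma \ref{lemmarkov}, $(Q_0,W_\Lambda)$ is almost rigid.

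Suppose that $W_n$ has been constructed. Then $\mu_u(Q_n,W_n)$ is almost rigid by Lemma \ref{lemnondeg}. There is no arrow from $M$ to $u$ in $Q_n$, so the premutation at $u$ does not change the restriction to $M$. Passing to the reduced part preserves the Jacobian algebra and its idempotents. Hence $M$ is still a Markov block.

Besides the Markov quiver, $\mu_u(Q_n)$ has $4$ arrows $i\to u$, $q_n$ arrows $u\to v_j$, and $4q_n-p_n=p_{n+1}$ arrows $v_j\to i$. So the block is sign-coherent, with $s_u=-12$ and $s_{v_j}=3p_{n+1}$. Definition \ref{defblock} gives
$$b^*_{v_ju}=-q_n+4\cdot3p_{n+1}\cdot12=q_{n+1},\qquad b^*_{v_jv_k}=0 .$$
Hence $\mu_M\mu_u(Q_n)=Q_{n+1}$.
\end{proof}

Using Theorems \ref{thmKY} and \ref{thmblock}, we identify all the categories $\CC(Q_n,W_n)$ with $\CC=\CC(Q_0,W_0)$. Let $T^{(n)}\in\CC$ be the canonical object of $(Q_n,W_n)$, so that
$$T^{(n+1)}=\mu_M\mu_uT^{(n)}.$$
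Let $\KK_n$ be the component of $T^{(n)}$ in the cluster-tilting graph, and let $U_n$ be the summand of $T^{(n)}$ at $u$. The mutation of $T^{(n)}$ at $u$ gives a heavy pair $\varepsilon_n=\{U_n,U_{n+1}\}$. The summand $V_j$ at $v_j$ does not depend on $n$. Since $v_j$ is a source of $Q_0$, we have $\End(V_j)=\mathbb C$.

\begin{Lemma}\label{lemwalk}
Let $n\geq1$. Let $T$ be obtained from $T^{(n)}$ by a sequence of mutations, and let $U$ be its summand at $u$. Then there is a reduced walk which starts at $U$ and ends with $U_n,U_{n-1},\dots,U_0$.
\end{Lemma}

\begin{proof}
We first show that for $k\geq1$ no mutation in $\KK_k$ has the exchange pair $\varepsilon_{k-1}$. The vertex $u$ is adjacent to all other vertices of $Q_{k-1}$. So every summand of $T^{(k-1)}$ other than $U_{k-1}$ occurs in a middle term of $\varepsilon_{k-1}$. The middle terms depend only on the pair. Hence the only mutation with exchange pair $\varepsilon_{k-1}$ is the one between $T^{(k-1)}$ and $\mu_uT^{(k-1)}$. By Proposition \ref{prounreach}, $\mu_uT^{(k-1)}$ does not lie in $\KK_k$.

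In particular $\varepsilon_k\neq\varepsilon_{k-1}$, so the walk $U_n,\dots,U_0$ is reduced.

Now follow the given sequence from $T^{(n)}$ to $T$. The summand at $u$ changes only when we mutate at $u$. By non-degeneracy, Theorem \ref{thmKY} (iii) and Remark \ref{rmkdiv}, each such mutation has a heavy exchange pair. This gives a walk from $U$ to $U_n$ which does not use $\varepsilon_{n-1}$. Remove its backtracking steps and append $U_{n-1},\dots,U_0$. The result is reduced.
\end{proof}

\begin{Theorem}\label{thmmain}
Let $r\geq1$, so that the quivers $Q_n$ are connected and have $r+4\geq5$ vertices.

(i) The potentials $W_n$ are non-degenerate and Jacobi-finite.

(ii) The Ginzburg algebras $\Gamma(Q_n,W_n)$, $n\geq0$, are all derived equivalent, and the cluster categories $\CC(Q_n,W_n)$ are all triangle equivalent.

(iii) If $m\neq n$, then $Q_n$ is mutation equivalent neither to $Q_m$ nor to $Q_m^{\mathrm{op}}$.
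\end{Theorem}

\begin{proof}
Parts (i) and (ii) follow from Lemmas \ref{lemfamily} and \ref{lemnondeg}, together with Theorems \ref{thmKY} and \ref{thmblock}.

For (iii), let $m<n$. Let $T$ be any object obtained from $T^{(n)}$ by mutations, and let $U$ be its summand at $u$. We claim that
\begin{equation}\label{eqend}
\dim\End(U)>\dim\End(U_m).
\end{equation}

Mutate $T^{(0)}$ at $v_1,\dots,v_r$. Then $u$ becomes a source, and the next mutation at $u$ has the exchange triangle $U_0[-1]\to0\to U_0\to U_0$. So $\{U_0[-1],U_0\}$ is a heavy pair with a zero middle term, and so is its shift $\{U_0,U_0[1]\}$. Both middle terms of $\varepsilon_0$ are nonzero, because $r\geq1$. Hence $U_1$ is isomorphic to neither $U_0[1]$ nor $U_0[-1]$.

Take the walk of Lemma \ref{lemwalk}, followed by the reverse of its shift:
$$U,\dots,U_n,\dots,U_1,\ U_0,\ U_0[1],\ U_1[1],\dots,U_n[1],\dots,U[1].$$
By the previous paragraph, this walk is reduced. It properly contains the part from $U_m$ to $U_m[1]$. Corollary \ref{corgrowth} gives $e(U,U[1])>e(U_m,U_m[1])$. Since $e(X,X[1])=e(X[1],X)=\dim\End(X)$, this proves (\ref{eqend}).

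Now suppose that $Q_n$ is mutation equivalent to $Q_m$ or to $Q_m^{\mathrm{op}}$. Then we can choose $T$ so that there is an isomorphism $\phi$ from its quiver $Q'$ to $Q_m$ or to $Q_m^{\mathrm{op}}$. By Lemma \ref{lemnondeg}, $\End(T)=J(Q',W')$ with $(Q',W')$ almost rigid. The opposite of an almost rigid QP is almost rigid and has the opposite Jacobian algebra. So in both cases Lemma \ref{lemdim} gives
$$\dim\End(U)=\dim e_{\phi(u)}J(Q_m,W_m)e_{\phi(u)} .$$
By Remark \ref{rmkdiv}, $\phi(u)$ is one of $u,v_1,\dots,v_r$. So the right side is $\dim\End(U_m)$ or $\dim\End(V_j)=1$. Either value contradicts (\ref{eqend}).
\end{proof}

\begin{Corollary}\label{corcomp}
For every $r\geq0$, the components $\KK_0,\KK_1,\dots$ are distinct. Hence the cluster-tilting graph of $\CC$ and the support $\tau$-tilting graph of the finite-dimensional algebra $J(Q_0,W_\Lambda)$ have infinitely many components. For $r=0$, this algebra has four simple modules. For $r\geq1$, no autoequivalence of $\CC$ maps one of the $\KK_n$ to another.
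\end{Corollary}

\begin{proof}
For $r\geq1$, the statements on the $\KK_n$ follow from Theorem \ref{thmmain} (iii). Let $r=0$, and suppose that $T^{(m)}\in\KK_n$ with $m<n$. The row of $u$ is the only one divisible by $4$. So a sequence of mutations from $T^{(n)}$ to $T^{(m)}$ ends with $U_m$ at the vertex $u$. By Lemma \ref{lemwalk}, there is a reduced walk $U_m,\dots,U_n,\dots,U_m$ of positive length. This contradicts Corollary \ref{corgrowth}. Finally, the two graphs in the statement are isomorphic by \cite{AIR}.
\end{proof}

\begin{Example}
Let $r=1$, and order the vertices as $1,2,3,u,v_1$. The passage from $Q_0$ to $Q_1$ is
\begin{small}
\begin{align*}
\left(\begin{array}{rrr|rr}
0&2&-2&-4&0\\-2&0&2&-4&0\\2&-2&0&-4&0\\ \hline 4&4&4&0&-4\\0&0&0&4&0
\end{array}\right)
&\xrightarrow{\mu_u}
\left(\begin{array}{rrr|rr}
0&2&-2&4&-16\\-2&0&2&4&-16\\2&-2&0&4&-16\\ \hline -4&-4&-4&0&4\\16&16&16&-4&0
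\end{array}\right)\\
&\xrightarrow{\mu_M}
\left(\begin{array}{rrr|rr}
0&2&-2&-4&16\\-2&0&2&-4&16\\2&-2&0&-4&16\\ \hline 4&4&4&0&-2300\\-16&-16&-16&2300&0
\end{array}\right).
\end{align*}
\end{small}
The first and the last quiver have equivalent cluster categories, but they are not mutation equivalent. By (\ref{eqrec}), the next member of the family is $Q(9184,1320196)$.
\end{Example}

\begin{Remark}
Each $Q_n$ contains the Markov quiver as a full subquiver, so it has no green-to-red sequence \cite{M}. Our examples therefore do not decide whether the cluster-tilting graph is connected when such a sequence exists.
\end{Remark}

The construction depends on a block whose shift cannot be reached by mutations, and the deformation spaces of our QPs are one-dimensional. This leaves the following case of Amiot's question.

\begin{Problem}
Let $(Q,W)$ and $(Q',W')$ be non-degenerate QPs with equivalent cluster categories. Suppose that $(Q,W)$ is rigid, or that $Q$ has a green-to-red sequence. Are $Q$ and $Q'$ mutation equivalent?
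\end{Problem}

\end{document}
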